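# Matrix algebras converge to coadjoint orbits: a direct proof from the Casimir operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Rieffel's theorem that matrix algebras converge to integral coadjoint orbits in quantum Gromov–Hausdorff distance. The difficult half follows from one commutator identity, which says that the Casimir operator is a scalar. The proof uses neither injectivity of the Berezin symbol, nor the Peter–Weyl theorem, nor isotypic decompositions. In a supplement we show that, for bi-invariant Riemannian metrics, the distance has exact order $n^{-1/2}$.

## 1. The theorem, and what is new

Let $G$ be a compact connected semisimple Lie group, with Haar probability measure and a continuous length function $\ell$. Let $(U,\mathcal H)$ be an irreducible unitary representation with unit highest weight vector $\xi$. Let $H$ be the stabilizer of the line $\mathbb C\xi$, so that $G/H$ is the corresponding coadjoint orbit. The vector $\xi^{\otimes n}$ generates an irreducible subrepresentation $\mathcal H_n\subset\mathcal H^{\otimes n}$, of dimension $d_n$.

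Let $A=C(G/H,\mathbb R)$, viewed as a space of functions on $G$, and let $B_n$ be the space of self-adjoint operators on $\mathcal H_n$. Write $\alpha$ both for left translation of functions and for conjugation of operators. On both spaces put
$$L(a)=\sup_{x\ne e}\frac{\|\alpha_x(a)-a\|}{\ell(x)}.$$

We recall the definitions from [R1, R2]. Let $\mathcal L$ be a seminorm that is finite on a dense subspace and vanishes exactly on the scalars. It gives a metric $\sup\{|\mu(a)-\nu(a)|:\mathcal L(a)\le1\}$ on states. It is a *Lip-norm* if this metric induces the weak-$*$ topology, or equivalently if $\{\mathcal L\le1\}$ is totally bounded modulo scalars. The seminorms $L$ above are Lip-norms.

The distance $\operatorname{dist}_q(A,B_n)$ is the infimum of the Hausdorff distances between the state spaces of $A$ and $B_n$, taken over all Lip-norms on $A\oplus B_n$ whose two quotient seminorms are the given ones.

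**Theorem 1** (Rieffel [R3, Theorem 3.2]). $\operatorname{dist}_q(A,B_n)\to0$ *as* $n\to\infty$.

Rieffel assumes that $\ell$ is conjugation invariant; we do not need this. If $U$ is trivial, both spaces are $\mathbb R$, so we assume that $U$ is nontrivial.

**Earlier proofs.** The theorem has an easy half, that Lipschitz functions are close to symbols of matrices. The hard half is that every matrix state is close to a classical state. The original proof of the hard half occupies Sections 4–6 of [R3].

Li [Li] derived the theorem from Landsman's continuous field [La] and a general criterion on multiplicities. Sain [Sa] proved a version for compact quantum groups and simplified the construction of the continuous field.

The simplest proof I know is Rieffel's second one [R4, Theorem 11.5]. It obtains the hard half in three steps:

1. The Berezin symbol is injective, by a theorem from highest weight theory ([Si], [R3, Theorem 3.1]).
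2. Approximate identities built from characters [R2, §8] reduce the problem to finitely many isotypic components. These are finite dimensional by the Peter–Weyl theorem.
3. On those components, injectivity and the easy half show that the symbol maps eventually have uniformly bounded inverses. This transfers the estimate from functions to matrices.

**What is new.** We use none of these three steps. A short computation shows that coherent vectors are approximate eigenvectors of every operator with bounded derivatives (Lemma 3). Smearing a state with a bump function produces such an operator, and the approximate eigenvalues form the density of the required classical state (Proposition 4).

The representation theory needed is Schur's lemma and the fact that the highest weight is simple and of maximal length. No map is inverted.

Sections 2.1 and 2.2 follow Rieffel and are included to make the proof self-contained. Section 2.3 is the new argument. Section 3 is not needed for Theorem 1. It uses the same identity to find the exact rate of convergence, which to my knowledge is also new.

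## 2. Proof of Theorem 1

### 2.1. Notation and reduction

Put $v=\xi^{\otimes n}$ and $v_x=(U_x\xi)^{\otimes n}$, and let $\tau=d_n^{-1}\operatorname{tr}$. By Schur's lemma, $\int\alpha_x(S)\,dx=\tau(S)1$ for every operator $S$ on $\mathcal H_n$. With $D=\max\ell$, this gives
$$\tau(S)=\int\langle Sv_x,v_x\rangle\,dx,\qquad \|S-\tau(S)1\|\le D\,L(S).\tag{1}$$

For a density matrix $p$ on $\mathcal H_n$, define $\sigma:B_n\to A$ and $Q_p:C(G,\mathbb R)\to B_n$ by
$$\sigma_T(x)=\langle Tv_x,v_x\rangle,\qquad Q_p(\varphi)=d_n\int\varphi(y)\,\alpha_y(p)\,dy.$$
Write $Q$ for $Q_p$ when $p$ is the projection onto $\mathbb Cv$. The maps $\sigma$ and $Q$ are Berezin's [Be], and $Q_p$ is the usual convolution of a function with an operator (compare [We]). All these maps are positive, unital and equivariant. Hence they increase neither the norm nor $L$.

Suppose that the following hold for some $n$ and some $\gamma,\delta>0$.

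**(A)** $\|f-\sigma_{Qf}\|\le\gamma L(f)$ for all $f\in A$.

**(B)** For each state $\nu$ of $B_n$ there is a state $\mu$ of $A$ such that $|\nu(T)-\mu(\sigma_T)|\le\delta L(T)$ for all $T\in B_n$.

Then
$$\operatorname{dist}_q(A,B_n)\le\gamma+\delta.\tag{2}$$
To see this, put
$$\mathcal L(f,T)=\max\{L(f),\,L(T),\,\gamma^{-1}\|f-\sigma_T\|\}.$$
This seminorm is densely finite and has kernel $\mathbb R(1,1)$. If $\mathcal L(f,T)\le1$ and $\tau(T)=0$, then $\|T\|\le D$ and $\|f\|\le D+\gamma$. So $\mathcal L$ is a Lip-norm, by Arzelà–Ascoli. The pairs $(\sigma_T,T)$ and, by (A), the pairs $(f,Qf)$ show that its quotients are the given seminorms.

In the resulting metric, each state $\mu$ of $A$ is within $\gamma$ of $\mu\circ\sigma$. Each state of $B_n$ is within $\gamma+\delta$ of the state supplied by (B). This proves (2).

### 2.2. The easy half

**Proposition 2.** *For every $\varepsilon>0$, (A) holds with $\gamma=\varepsilon$ for all large $n$.*

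*Proof.* Let $g(y)=|\langle U_y\xi,\xi\rangle|^2$. Then $0\le g\le1$, and $g=1$ exactly on $H$. From the definitions,
$$\sigma_{Qf}(x)=d_n\int f(xy)\,g(y)^n\,dy,\qquad d_n\int g^n=1.$$
The function $w(y)=\min_{h\in H}\max_{x\in G}\ell(xyhx^{-1})$ is continuous and vanishes on $H$. Since $f(xy)=f(xyh)$, we have $|f(xy)-f(x)|\le w(y)L(f)$. Thus (A) holds with the constant
$$\gamma_n=\int wg^n\Big/\int g^n.\tag{3}$$
On the compact set $\{w\ge\varepsilon/2\}$ we have $g\le\theta$ for some $\theta<1$. Fix $\theta'\in(\theta,1)$. The set $\{g>\theta'\}$ has positive measure, so $\gamma_n\le\varepsilon/2+O((\theta/\theta')^n)$. ∎

### 2.3. The hard half

Choose an invariant inner product on the Lie algebra $\mathfrak g$. Use it to view weights as elements of the Cartan subalgebra $\mathfrak t\subset\mathfrak g$, and scale it so that the highest weight $\lambda$ has length $1$. Take an orthonormal basis $X_1=\lambda,X_2,\dots,X_m$ of $\mathfrak g$. Let $j_k=-i\,dU(X_k)$ be the corresponding self-adjoint operators on $\mathcal H$.

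The weight $\lambda$ has multiplicity one. Every other weight $\lambda'$ has length at most $1$, so $(\lambda',\lambda)<1$. Therefore $j_1\xi=\xi$, and $j_1\le1-c$ on $\xi^\perp$ for some $c>0$. Also $\langle j_k\xi,\xi\rangle=(\lambda,X_k)=0$ for $k\ge2$, because $\mathfrak t^\perp$ moves $\xi$ into the other weight spaces.

The corresponding operator $J_k$ on $\mathcal H_n$ is the restriction of the sum of $n$ copies of $j_k$, one on each tensor factor. Hence
$$J_1v=nv,\qquad n-J_1\ge c\ \text{ on }v^\perp,\qquad \|J_kv\|=\sqrt n\,\|j_k\xi\|\quad(k\ge2).\tag{4}$$
The last equality holds because $J_kv$ is a sum of $n$ orthogonal vectors. Put $b=\sum_{k\ge2}\|j_k\xi\|$ and $C=(m+2b)/(2c)$. These constants do not depend on $n$.

**Lemma 3.** *Let $R\in B_n$. Suppose that $[J_k,R]$ and $[J_k,[J_k,R]]$ have norm at most $M$ for every $k$. Then*
$$\|Rv-\langle Rv,v\rangle v\|\le CM/\sqrt n.$$

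*Proof.* The Casimir operator $\sum_kJ_k^2$ commutes with $G$, so it is a scalar on $\mathcal H_n$. Therefore
$$0=\sum_k[J_k^2,R]=\sum_k[J_k,[J_k,R]]+2\sum_k[J_k,R]J_k.$$
Apply this to $v$. Since $[J_1,R]J_1v=n(J_1-n)Rv$, we get
$$2n\,(n-J_1)Rv=\sum_k[J_k,[J_k,R]]v+2\sum_{k\ge2}[J_k,R]J_kv.\tag{5}$$
By (4), the left side has norm at least $2nc\,\|Rv-\langle Rv,v\rangle v\|$, and the right side has norm at most $(m+2b\sqrt n)M$. ∎

**Proposition 4.** *For every $\varepsilon>0$, (B) holds with $\delta=2\varepsilon$ for all large $n$.*

*Proof.* Fix a smooth probability density $\varphi$ on $G$ supported in $\{\ell<\varepsilon\}$. Write $\partial_k\psi=\frac{d}{dt}\big|_{t=0}\alpha_{\exp tX_k}\psi$. By compactness there is an $M$ that bounds $\|\partial_k\psi\|$ and $\|\partial_k^2\psi\|$ for all $k$ and all left translates $\psi$ of $\varphi$.

Given a state $\nu=\operatorname{tr}(p\,\cdot)$ of $B_n$, put $R=Q_p(\varphi)$. Then $R\ge0$ and $\tau(R)=1$. So, by (1),
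$$\mu(f)=\int f(x)\,\sigma_R(x)\,dx$$
defines a state of $A$. We compare both $\nu(T)$ and $\mu(\sigma_T)$ with $\tau(TR)$.

First, $\tau(TR)=\int\varphi(y)\,\nu(\alpha_y^{-1}T)\,dy$, so
$$|\nu(T)-\tau(TR)|\le L(T)\int\ell\varphi.\tag{6}$$
The right side is at most $\varepsilon L(T)$.

Second, differentiating the equivariance of $Q_p$ gives $i[J_k,Q_p\psi]=Q_p(\partial_k\psi)$. Since $Q_p$ is a contraction, Lemma 3 applies, with the constant $M$, to each $\alpha_x^{-1}R=Q_p(\alpha_x^{-1}\varphi)$. It gives $\|Rv_x-\sigma_R(x)v_x\|\le CM/\sqrt n$ for all $x$. Hence, by (1),
$$|\tau(TR)-\mu(\sigma_T)|=\Big|\int\big\langle T\big(Rv_x-\sigma_R(x)v_x\big),v_x\big\rangle\,dx\Big|\le\frac{CM}{\sqrt n}\,\|T\|.$$
The left side is unchanged when we subtract $\tau(T)1$ from $T$. So we may replace $\|T\|$ by $DL(T)$. Altogether,
$$|\nu(T)-\mu(\sigma_T)|\le\Big(\varepsilon+\frac{CMD}{\sqrt n}\Big)L(T),$$
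where $C$, $M$ and $D$ do not depend on $n$, $\nu$ or $T$. ∎

By (2) and Propositions 2 and 4, $\operatorname{dist}_q(A,B_n)\le3\varepsilon$ for all large $n$. **This proves Theorem 1.** ∎

*Remark.* The operator estimate of [R3, Theorem 6.1] is now a corollary. Condition (B) gives $\|S\|\le\|\sigma_S\|+\delta L(S)$. Taking $S=T-Q\sigma_T$ and using (A), we get $\|T-Q\sigma_T\|\le(\gamma+2\delta)L(T)$. For non-self-adjoint $T$, take real and imaginary parts.

## 3. Supplement: the exact rate

**Theorem 5.** *Let $\ell$ be the distance from $e$ in a bi-invariant Riemannian metric, and let $U$ be nontrivial. There are constants $c_1,c_2>0$ such that, for all $n\ge1$,*
$$c_1n^{-1/2}\le\operatorname{dist}_q(A,B_n)\le c_2n^{-1/2}.$$

Rescaling $\ell$ rescales the distance, so we may assume that the metric comes from the inner product of §2.3. We write $\lesssim$ for an inequality up to a constant depending only on $G$, $U$ and $\ell$. Let $q=\dim G/H$. By Weyl's dimension formula, $d_n$ is a polynomial in $n$ of degree $q/2$.

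### Upper bound

We show that (A) and (B) hold with $\gamma,\delta\lesssim n^{-1/2}$.

*Step 1: condition (A).* Here $w(y)$ is the distance from $yH$ to $eH$ in $G/H$. The map sending $yH$ to the projection onto $\mathbb CU_y\xi$ is a smooth embedding of a compact manifold, so it is bi-Lipschitz. The squared Hilbert–Schmidt distance between the projections for $y$ and $e$ is $2(1-g(y))$. Hence $w^2\lesssim1-g$. By (3) and Cauchy–Schwarz,
$$\gamma_n^2\lesssim d_n\int(1-g)g^n=1-\frac{d_n}{d_{n+1}}\lesssim\frac1n.$$

*Step 2: a mean-square form of Lemma 3.* Put $\|S\|_2^2=\tau(S^*S)$. For $R\in B_n$, define
$$V(R)=\Big(\int\|Rv_x-\sigma_R(x)v_x\|^2dx\Big)^{1/2},\qquad \Delta R=\sum_k[J_k,[J_k,R]].$$
Then $V$ is a seminorm and $V(R)\le\|R\|_2$. The operator $\Delta$ commutes with $\alpha$ and is positive for the trace inner product, with $\|\Delta^{1/2}R\|_2^2=\sum_k\|[J_k,R]\|_2^2$.

Schur's lemma gives $\int\|\alpha_x^{-1}(S)u\|^2dx=\|S\|_2^2\|u\|^2$ for every operator $S$ and vector $u$. Moreover, $[J_k,\alpha_x^{-1}R]$ is a linear combination of the operators $\alpha_x^{-1}[J_l,R]$ whose coefficients form a unit vector. By Cauchy–Schwarz,
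$$\int\|[J_k,\alpha_x^{-1}R]u\|^2dx\le\|\Delta^{1/2}R\|_2^2\,\|u\|^2.$$
Apply (5) to $\alpha_x^{-1}R$ and take $L^2$ norms in $x$. This yields
$$2nc\,V(R)\le\|\Delta R\|_2+2b\sqrt n\,\|\Delta^{1/2}R\|_2.$$
Split $R$ into its spectral components for $\Delta\le n$ and $\Delta>n$. Use the last inequality on the first component, and $V\le\|\cdot\|_2$ on the second. We obtain
$$V(R)\lesssim n^{-1/2}\|\Delta^{1/2}R\|_2.\tag{7}$$

*Step 3: condition (B).* Given $S\in B_n$, choose a density matrix $p$ with $|\operatorname{tr}(pS)|=\|S\|$. For $s>0$ put
$$\varphi=e^{-s\ell}\Big/\int e^{-s\ell},\qquad R=(Q_p\varphi)^{1/2},$$
so that $\|R\|_2=1$. We estimate the commutators of this square root, as in the skew information of Wigner and Yanase [WY].

We have $\alpha_z\varphi\le e^{s\ell(z)}\varphi$. Since the square root is operator monotone, $\alpha_zR\le e^{s\ell(z)/2}R$. Taking $z=\exp(\pm tX_k)$ and letting $t\downarrow0$ gives $\pm i[J_k,R]\le sR/2$.

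If $-K\le Y\le K$, then $\tau(K^2)-\tau(Y^2)=\tau((K-Y)(K+Y))\ge0$. Thus $\|[J_k,R]\|_2\le s/2$. By (7), we have $V(R)\le1/4$ when $s$ is a sufficiently small fixed multiple of $\sqrt n$. Fix this $s$. Small balls of radius $r$ in $G$ have measure comparable to $r^m$, so $\int\ell\varphi\lesssim1/s\lesssim n^{-1/2}$.

The functions $x\mapsto Rv_x$ and $x\mapsto\sigma_R(x)v_x$ have $L^2$ norm at most $1$, and their difference has $L^2$ norm at most $1/4$. Hence
$$|\tau(SR^2)|=\Big|\int\langle SRv_x,Rv_x\rangle\,dx\Big|\le\|\sigma_S\|+\tfrac12\|S\|.$$
The computation behind (6) gives $\|S\|\le|\tau(SR^2)|+L(S)\int\ell\varphi$. Therefore
$$\|S\|\lesssim\|\sigma_S\|+n^{-1/2}L(S).$$
Now take $S=T-Q\sigma_T$. Then $\|\sigma_S\|\le\gamma_nL(T)$ and $L(S)\le2L(T)$, so $\|T-Q\sigma_T\|\lesssim n^{-1/2}L(T)$. Thus (B) holds with $\mu=\nu\circ Q$ and $\delta\lesssim n^{-1/2}$. The upper bound follows from (2).

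### Lower bound

We use a standard random-sign argument. Let $\varepsilon>\operatorname{dist}_q(A,B_n)$. Choose a Lip-norm $\mathcal L$ on $A\oplus B_n$, with the given quotients, for which the Hausdorff distance is less than $\varepsilon$.

Let $x_1,\dots,x_N$ be a maximal $12\varepsilon$-separated subset of $G/H$. Comparing volumes gives $\varepsilon^{-q}\lesssim N$. Choose density matrices $p_i$ whose states are within $\varepsilon$ of evaluation at $x_i$. By averaging over all signs, we find $s_i=\pm1$ with
$$\operatorname{tr}\Big[\Big(\sum_is_ip_i\Big)^2\Big]\le\sum_i\operatorname{tr}(p_i^2)\le N.$$

The function $f=\sum_is_i\,(6\varepsilon-\operatorname{dist}(\cdot,x_i))_+$ satisfies $L(f)\le1$, $\|f\|\le6\varepsilon$ and $f(x_i)=6\varepsilon s_i$. Choose $T$ with $\mathcal L(f,T)\le2$. Then $s_i\operatorname{tr}(p_iT)\ge4\varepsilon$ for each $i$. Every state of $B_n$ is within $\varepsilon$ of a state of $A$, so $\|T\|\le8\varepsilon$. By Cauchy–Schwarz,
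$$4\varepsilon N\le\operatorname{tr}\Big(T\sum_is_ip_i\Big)\le8\varepsilon\sqrt{d_nN}.$$
Hence $\varepsilon^{-q}\lesssim N\le4d_n\lesssim n^{q/2}$, which gives $n^{-1/2}\lesssim\varepsilon$. ∎

The lower bound used only the size of the matrices. So no other choice of Lip-norms on these matrix algebras gives a better order of convergence.
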